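\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\st}{st}

\begin{document}
\baselineskip=17pt

\title{Normal manifolds with a $G_\delta$-diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space $X$ has a $G_\delta$-diagonal if its diagonal is an intersection of countably many open subsets of $X^2$. We construct in ZFC a separable, collectionwise normal, non-metrizable surface with a $G_\delta$-diagonal. Under CH the surface can be made perfectly normal. Hence the question whether every normal manifold with a $G_\delta$-diagonal is metrizable has a negative answer, and its version for perfectly normal manifolds is independent of ZFC.
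\end{abstract}

\subjclass[2020]{Primary 54E35; Secondary 54D15, 54A35, 57N99}
\keywords{$G_\delta$-diagonal, non-metrizable manifold, normality, perfect normality, quasi-development}

\maketitle

\section{Introduction}

A \emph{manifold} is a connected Hausdorff space which is locally homeomorphic to some $\R^n$, and a \emph{surface} is a manifold of dimension $2$. No countability condition is imposed, even on smooth manifolds. A space $X$ has a \emph{$G_\delta$-diagonal} if there are open sets $U_n\subseteq X^2$ whose intersection is $\Delta=\{(p,p):p\in X\}$. It has a \emph{regular $G_\delta$-diagonal} if one can also arrange that $\bigcap_n\overline{U_n}=\Delta$. It has a \emph{$G^*_\delta$-diagonal} if there are open covers $\G_n$ such that $\bigcap_n\overline{\st(p,\G_n)}=\{p\}$ for all $p\in X$, where $\st(p,\G)=\bigcup\{G\in\G:p\in G\}$. Without the closures, the last condition just says that $X$ has a $G_\delta$-diagonal. We are concerned with the following question:
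\begin{quote}
\emph{Is every normal manifold with a $G_\delta$-diagonal metrizable?}
\end{quote}
As far as we know, it goes back to Nyikos. For background on non-metrizable manifolds, see the surveys \cite{N84,N93,G99}.

Neither hypothesis is enough by itself. The long line is normal, and the Pr\"ufer surface is a Moore space and so has a $G_\delta$-diagonal. On the other hand, Reed and Zenor \cite{ReZ76} proved that a normal Moore manifold is metrizable. A manifold is also metrizable if it is normal and has a $G_\delta^*$-diagonal, if it has a regular $G_\delta$-diagonal, or if its square is perfectly normal. These results, and refinements of them due to Gartside and Mohamad, are collected in \cite[Theorem~2]{G09}. So the question asks whether the closures can be removed from the $G_\delta^*$-criterion.

Several separable, normal, non-metrizable manifolds are known. Rudin and Zenor \cite{RuZ76} built a perfectly normal one from the continuum hypothesis (CH), and Balogh and Gruenhage \cite{BG05} built one from a Luzin set. Rudin showed that $\mathrm{MA}+\neg\mathrm{CH}$ rules out perfectly normal examples \cite{R79}, and she later found a separable normal example in ZFC \cite{R90}. We know of no earlier construction, even a consistent one, which was shown to give both normality and a $G_\delta$-diagonal.

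We answer the question negatively in ZFC (Theorem~\ref{main}), in every dimension greater than $1$ (Corollary~\ref{alldim}). Our surface is smooth, separable, collectionwise normal and countably paracompact. Under CH we get a perfectly normal, hereditarily separable example (Theorem~\ref{mainCH}), so the question for perfectly normal manifolds is undecidable (Corollary~\ref{indep}). Quasi-developability is another standard weakening of the Moore property, studied for manifolds in \cite{BB89,GGKM01}. We finish with a short construction showing that, under $\diamondsuit$, it cannot replace that property in the Reed--Zenor theorem either (Example~\ref{qd}).

As in \cite{RuZ76}, which adapts the Kunen line \cite{JKR76}, we attach rays one at a time to the boundary of a half-plane. The bookkeeping of length $\cc$ which yields normality in ZFC is van Douwen's \cite{vD92}. The new step is in Section~\ref{thin}. Normality requires that neighborhoods of a new ray reach prescribed points on older rays, while for the diagonal we need small neighborhoods to meet \emph{every} ray in a short set. We first choose a chart whose only contact with the old surface is in the half-plane. We then push it onto the prescribed points by a diffeomorphism whose support meets each old ray in a short set.

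\section{Preliminaries}\label{prel}

All spaces are Hausdorff. A space is \emph{$\omega_1$-compact} if all its closed discrete subsets are countable. We write $\cc=2^{\aleph_0}$. Recall that $\cc$ has uncountable cofinality and that every uncountable closed subset of $\R$ has cardinality $\cc$. Manifolds are locally compact, hence regular. A manifold is metrizable if and only if it is Lindel\"of, and in that case it is second countable.

We use three standard facts about a normal space $X$; see \cite[Sections~2.1 and~5.2]{E89}.
\begin{itemize}
\item[(N1)] Every countable discrete family of closed subsets of $X$ can be separated by disjoint open sets. Hence $X$ is collectionwise normal if it is $\omega_1$-compact.
\item[(N2)] $X$ is countably paracompact if, for each decreasing sequence of closed sets $F_n$ with empty intersection, there are open sets $U_n\supseteq F_n$ with empty intersection.
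\item[(N3)] If $X$ is countably paracompact and $K$ is compact metrizable, then $X\times K$ is normal.
\end{itemize}
The next lemma is also well known.

\begin{lemma}\label{crit}
Suppose that for every sequence $(F_n)_{n\in\omega}$ of closed subsets of $X$ with empty intersection, there is an open cover $\{W_i:i\in\omega\}$ of $X$ such that each $\overline{W_i}$ misses some $F_n$. Then $X$ is normal and countably paracompact.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint closed sets. Apply the hypothesis to $A,B,B,\dots$. We get open sets $P_i$ which cover $A$ and whose closures miss $B$, and open sets $Q_i$ which cover $B$ and whose closures miss $A$. Then
\[
\bigcup_i\Big(P_i\setminus\bigcup_{j\le i}\overline{Q_j}\Big)
\quad\text{and}\quad
\bigcup_i\Big(Q_i\setminus\bigcup_{j\le i}\overline{P_j}\Big)
\]
separate $A$ and $B$. Now let $(F_n)$ be a decreasing sequence of closed sets with empty intersection, and let $(W_i)$ be as in the hypothesis. The open sets
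\[
U_n=X\setminus\bigcup\{\overline{W_i}:i\le n,\ \overline{W_i}\cap F_n=\emptyset\}
\]
contain $F_n$, and each $W_i$ misses $U_n$ for large $n$. So (N2) applies.
\end{proof}

\section{Thin sets and admissible structures}\label{thin}

We fix the underlying set of our surface in advance. Let
\[
H=\R\times(0,\infty),\qquad L=\R\times\{0\},\qquad Y=H\cup L,
\]
with the Euclidean metric. For $x\in L$, let $R_x=\{\langle x,t\rangle:t\ge0\}$ be a copy of $[0,\infty)$, called a \emph{ray}. The rays are taken disjoint from one another and from $H$. Put
\[
M=H\cup\bigcup_{x\in L}R_x .
\]
Let $f:M\to Y$ be the identity on $H$ and send all of $R_x$ to $x$. The notation $\overline{f(A)}$ always refers to closure in $Y$. For $S\subseteq L$, let $M(S)=f^{-1}(H\cup S)$.

\begin{definition}
Let $\varepsilon>0$. A set $V\subseteq M$ is \emph{$\varepsilon$-thin} if $|t-t'|\le\varepsilon$ whenever $x\in L$ and $\langle x,t\rangle,\langle x,t'\rangle\in V$.

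A Hausdorff topology on $M(S)$, together with a smooth $2$-dimensional atlas for it, is an \emph{admissible structure} if:
\begin{itemize}
\item[(A1)] $H$, with its usual smooth structure, is a dense open submanifold;
\item[(A2)] $f$ is continuous on $M(S)$;
\item[(A3)] the map $t\mapsto\langle x,t\rangle$ is continuous for each $x\in S$;
\item[(A4)] for each $\varepsilon>0$, every point has an $\varepsilon$-thin open neighborhood.
\end{itemize}
\end{definition}

Subsets of $\varepsilon$-thin sets are $\varepsilon$-thin. By (A1), an admissible structure makes $M(S)$ connected and separable. By (A3), it makes all fibers of $f$ $\sigma$-compact.

\begin{lemma}\label{diag}
With any admissible structure, $M(S)$ has a $G_\delta$-diagonal.
\end{lemma}

\begin{proof}
For $n\ge1$, let $U_n$ be the union of all sets $V\times V$ such that $V$ is open and $1/n$-thin and $f(V)$ has diameter at most $1/n$. By (A2) and (A4), $U_n$ is an open set containing $\Delta$. Let $(p,p')\in\bigcap_nU_n$. Then $f(p)=f(p')$. If this value is in $H$, then $p=p'$. Otherwise $p=\langle x,t\rangle$ and $p'=\langle x,t'\rangle$ for some $x$, and $|t-t'|\le1/n$ for all $n$. So again $p=p'$.
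\end{proof}

The following lemma is the main step of the construction.

\begin{lemma}\label{ext}
Let $M(S)$ carry an admissible structure and let $x\in L\setminus S$. Let $\A$ be a countable family of subsets of $M(S)$ such that $x\in\overline{f(A)}$ for each $A\in\A$.

Then $M(S\cup\{x\})$ has an admissible structure in which $M(S)$ is an open submanifold and $R_x\subseteq\overline A$ for each $A\in\A$.
\end{lemma}

\begin{proof}
After a horizontal translation, we may assume that $x=(0,0)$. Since $x\notin S$, the function $|f|$ is continuous and strictly positive on $M(S)$. We may also assume that $H\in\A$. Choose a sequence $(A_k,q_k)_{k\ge1}$ in $\A\times(\Q\cap[0,\infty))$ which takes every value infinitely often and satisfies $q_k\le k$. The last requirement can be met by inserting extra terms $(H,0)$.

\medskip
\textbf{Step 1: thin discs.} Put $r_1=1$, and suppose that $r_k>0$ is given. As $x\in\overline{f(A_k)}$, there is a $p_k\in A_k$ with $0<|f(p_k)|<r_k$. By (A2) and (A4), $p_k$ has a $1/k$-thin open neighborhood $V_k$, diffeomorphic to $\R^2$, on which $|f(p_k)|/2<|f|<r_k$. By (A1), there is a point $d_k=(a_k,b_k)\in V_k\cap H$. Choose $r_{k+1}$ with
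\[
0<r_{k+1}<\min\{b_k,|f(p_k)|/2\}.
\]
This recursion gives $r_{k+1}<r_k/2$, so $r_k\le2^{1-k}$. Moreover,
\begin{equation}\label{annuli}
r_{k+1}<|f|<r_k\ \text{ on }V_k,\qquad r_{k+1}<b_k<r_k,\qquad |a_k|<r_k .
\end{equation}
Thus the sets $V_k$ are pairwise disjoint. They form a locally finite family in $M(S)$, because $|f|$ is locally bounded away from $0$. Since $|f|$ is constant on each ray, no ray meets more than one $V_k$.

\medskip
\textbf{Step 2: moving $d_k$ to $p_k$.} For each $k$, take a diffeomorphism of $V_k$ which sends $d_k$ to $p_k$ and is the identity outside a compact subset of $V_k$. These compact sets are closed in $M(S)$ and form a locally finite family. Hence the diffeomorphisms, extended by the identity, combine into a diffeomorphism $\Phi$ of $M(S)$.

For $n\ge1$, let
\[
H_n=\{h\in H:|h|<r_n\},\qquad T_n=H_n\cup\bigcup_{k\ge n}V_k .
\]
By \eqref{annuli}, $H_n$ misses $V_k$ for $k<n$. A point of $H_n$ is therefore either fixed by $\Phi$ or moved inside some $V_k$ with $k\ge n$. Also, the intersection of $T_n$ with any ray is contained in a single $V_k$ with $k\ge n$. Consequently,
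\begin{equation}\label{tail}
\Phi(H_n)\subseteq T_n,\qquad |f|<r_n\ \text{ on }T_n,\qquad T_n\text{ is $1/n$-thin}.
\end{equation}

\medskip
\textbf{Step 3: the new chart.} Let $\chi_k:(0,\infty)\to[0,1]$ be a smooth function with compact support in $(r_{k+1},r_k)$ and with $\chi_k(b_k)=1$. Define
\[
g=\sum_{k\ge1}(a_k-q_kb_k)\chi_k .
\]
Then $g$ is smooth on $(0,\infty)$. Since $|a_k-q_kb_k|\le(1+k)2^{1-k}$, we have $g(v)\to0$ as $v\to0$.

Let $\Omega=\C\setminus[0,\infty)$. Squaring is a diffeomorphism of the open upper half-plane onto $\Omega$. Hence
\[
\psi\big((u+iv)^2\big)=\big(g(v)+uv,\ v\big)\qquad(u\in\R,\ v>0)
\]
defines a diffeomorphism $\psi:\Omega\to H$. (For $g=0$ this is the usual chart of Moore's variant of the Pr\"ufer surface.) The points $w_k=(q_k+ib_k)^2$ satisfy $\psi(w_k)=d_k$.

Suppose that $v_j>0$ and $(u_j+iv_j)^2\to t\in[0,\infty)$. The sequence $(u_j+iv_j)$ is bounded, and its cluster points are square roots of $t$, hence real. So $(u_j)$ is bounded and $v_j\to0$. This shows that
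\begin{equation}\label{limit}
\lim_{\Omega\ni w\to t}\psi(w)=(0,0)\qquad\text{for every }t\in[0,\infty).
\end{equation}

Define an injection $e:\C\to M(S\cup\{x\})$ by
\[
e(w)=\Phi(\psi(w))\ \text{ for }w\in\Omega,\qquad e(t)=\langle x,t\rangle\ \text{ for }t\in[0,\infty).
\]
Declare a set $U\subseteq M(S\cup\{x\})$ open if $U\cap M(S)$ is open in $M(S)$ and $e^{-1}(U)$ is open in $\C$. The map $e$ takes the open set $\Omega$ diffeomorphically onto the open subset $\Phi(H)$ of $M(S)$. Therefore $M(S)$ is open and keeps its topology, $e$ is a homeomorphism onto an open set, and $e^{-1}$ is a chart compatible with the atlas of $M(S)$. We add this chart to the atlas.

\medskip
\textbf{Step 4: verification.} Condition (A3) is immediate, and (A1) holds because $\Omega$ is dense in $\C$. Conditions (A2) and (A4) need to be checked only at points $\langle x,t\rangle$. Fix $n\ge1$. By \eqref{limit}, there is an open disc $B\subseteq\C$ centered at $t$, of diameter at most $1/n$, such that $\psi(B\cap\Omega)\subseteq H_n$. By \eqref{tail},
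\[
e(B)\subseteq T_n\cup\{\langle x,t'\rangle:t'\in B\cap[0,\infty)\}.
\]
As $T_n$ misses $R_x$, the set $e(B)$ is a $1/n$-thin open neighborhood of $\langle x,t\rangle$ on which $|f|<r_n$. This proves (A2) and (A4).

The new topology is Hausdorff. Indeed, two points with different $f$-values are separated by (A2). Two points with the same $f$-value lie together in one of the open Hausdorff subspaces $M(S)$ and $e(\C)$.

Finally, fix $A\in\A$ and a rational $q\ge0$. For the infinitely many $k$ with $(A_k,q_k)=(A,q)$, we have $e(w_k)=\Phi(d_k)=p_k\in A$, and $w_k\to q^2$ along these $k$. Hence $\langle x,q^2\rangle\in\overline A$. Such points are dense in $R_x$, so $R_x\subseteq\overline A$.
\end{proof}

\section{Closed subsets of $M$}\label{closed}

Fix a one-to-one enumeration $L=\{x_\alpha:\alpha<\cc\}$. For $\alpha\le\cc$, write $M_\alpha=M(\{x_\beta:\beta<\alpha\})$. Then $M_0=H$ and $M_\cc=M$, and each countable subset of $M$ lies in some $M_\alpha$ with $\alpha<\cc$.

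\begin{lemma}\label{rec}
For each $\alpha<\cc$, let $\A_\alpha$ be a countable, possibly empty, family of subsets of $M_\alpha$ such that $x_\alpha\in\overline{f(A)}$ for all $A\in\A_\alpha$.

Then $M$ has an admissible structure in which every $M_\alpha$ is open and $R_{x_\alpha}\subseteq\overline A$ for all $\alpha<\cc$ and $A\in\A_\alpha$. With this structure, $M$ is a smooth, separable, non-metrizable surface with a $G_\delta$-diagonal.
\end{lemma}

\begin{proof}
By recursion on $\alpha\le\cc$, we give $M_\alpha$ an admissible structure in which all earlier $M_\beta$ are open submanifolds. Start with the usual structure on $H$. To pass from $\alpha$ to $\alpha+1$, apply Lemma~\ref{ext} to $x_\alpha$ and $\A_\alpha$. At a limit $\alpha$, take the union of the earlier atlases and the topology generated by the earlier topologies. Any two points lie in a common open $M_\beta$ with $\beta<\alpha$, so this topology is Hausdorff. Conditions (A1)--(A4) pass to the union since each $M_\beta$ is open in it.

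The inclusions $R_{x_\alpha}\subseteq\overline A$ hold in the subspace $M_{\alpha+1}$, hence in $M$. The open cover $\{M_\alpha:\alpha<\cc\}$ has no countable subcover, so $M$ is not metrizable. Lemma~\ref{diag} gives the $G_\delta$-diagonal.
\end{proof}

The hypothesis of Lemma~\ref{rec} does not mention any topology on $M$. So the families $\A_\alpha$ can be selected before the recursion begins. We make one selection in ZFC and another under CH.

\begin{lemma}\label{zfc}
The families $\A_\alpha$ can be chosen so that the surface $M$ of Lemma~\ref{rec} has the following property:
\begin{itemize}
\item[$(\ast)$] if $(F_n)_{n\in\omega}$ is a sequence of closed subsets of $M$ with empty intersection, then $\bigcap_n\overline{f(F_n)}$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
Consider all sequences $\sigma=(C_n)_{n\in\omega}$ of countable subsets of $M$ for which the closed set
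\[
E(\sigma)=L\cap\bigcap_n\overline{f(C_n)}
\]
is uncountable, and thus of size $\cc$. Since $|M|=\cc$, we can list them as $\{\sigma_\xi:\xi<\cc\}$. By recursion on $\xi$, choose distinct ordinals $\alpha(\xi)<\cc$ such that $x_{\alpha(\xi)}\in E(\sigma_\xi)$ and all terms of $\sigma_\xi$ are subsets of $M_{\alpha(\xi)}$. This is possible because $\cc$ ordinals satisfy the first requirement, while fewer than $\cc$ violate the second or have already been used. Let $\A_{\alpha(\xi)}$ be the set of terms of $\sigma_\xi$, and let all other $\A_\alpha$ be empty.

Now let $(F_n)$ be as in $(\ast)$, and put $E=\bigcap_n\overline{f(F_n)}$. The set $H$ is open in $Y$, and $f(F_n)\cap H=F_n\cap H$ is closed in $H$. Hence $\overline{f(F_n)}\cap H=F_n\cap H$, and so $E\subseteq L$. Choose countable sets $C_n\subseteq F_n$ with $f(C_n)$ dense in $f(F_n)$. If $E$ were uncountable, then $(C_n)$ would be some $\sigma_\xi$. We would get
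\[
R_{x_{\alpha(\xi)}}\subseteq\bigcap_n\overline{C_n}\subseteq\bigcap_nF_n,
\]
which is impossible.
\end{proof}

\begin{lemma}\label{ch}
Assume CH. The families $\A_\alpha$ can be chosen so that the surface $M$ of Lemma~\ref{rec} has the following property:
\begin{itemize}
\item[$(\ast\ast)$] for every $A\subseteq M$, there are a countable $C\subseteq A$ and a $\gamma<\omega_1$ such that $f^{-1}\big(\overline{f(A)}\big)\subseteq\overline C\cup M_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
List the countable subsets of $M$ as $\{C_\xi:\xi<\omega_1\}$, and put
\[
\A_\alpha=\{C_\xi:\xi<\alpha,\ C_\xi\subseteq M_\alpha,\ x_\alpha\in\overline{f(C_\xi)}\}.
\]
Given $A$, choose $C=C_\xi\subseteq A$ with $f(C)$ dense in $f(A)$. Choose a countable $\gamma>\xi$ with $C\subseteq M_\gamma$. A point of $f^{-1}(\overline{f(A)})\setminus M_\gamma$ lies on a ray $R_{x_\alpha}$ with $\alpha\ge\gamma$ and $x_\alpha\in\overline{f(C)}$. Then $C\in\A_\alpha$, so the point is in $\overline C$.
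\end{proof}

\section{Normal non-metrizable manifolds}

We can now answer the question from the introduction.

\begin{theorem}\label{main}
There is a normal non-metrizable surface with a $G_\delta$-diagonal. It can be taken to be smooth, separable, $\omega_1$-compact, collectionwise normal and countably paracompact.
\end{theorem}

\begin{proof}
Let $M$ be given by Lemma~\ref{zfc}. By Lemma~\ref{rec}, it is a smooth, separable, non-metrizable surface with a $G_\delta$-diagonal.

We check the hypothesis of Lemma~\ref{crit}. Let $(F_n)$ be a sequence of closed sets with empty intersection, and let $E=\bigcap_n\overline{f(F_n)}$. Since $Y$ is separable metric, $Y\setminus E$ is covered by countably many open sets $B$ such that $\overline B$ misses some $f(F_n)$. The open sets $f^{-1}(B)$ cover $M\setminus f^{-1}(E)$, and the closure of each misses some $F_n$. By $(\ast)$, $E$ is countable, so $f^{-1}(E)$ is $\sigma$-compact. Each of its points lies outside some $F_n$, and by regularity has an open neighborhood whose closure misses that $F_n$. Countably many of these neighborhoods cover $f^{-1}(E)$. By Lemma~\ref{crit}, $M$ is normal and countably paracompact.

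Suppose that $D\subseteq M$ is uncountable, closed and discrete. Choose a countable $D_0\subseteq D$ with $f(D_0)$ dense in $f(D)$, and let $D_1=D\setminus D_0$. The fibers of $f$ are $\sigma$-compact, so each meets $D$ in a countable set. Hence $f(D_1)$ is uncountable. But $D_0$ and $D_1$ are disjoint closed sets, and
\[
f(D_1)\subseteq\overline{f(D_0)}\cap\overline{f(D_1)}.
\]
This contradicts $(\ast)$ for the sequence $D_0,D_1,D_1,\dots$. So $M$ is $\omega_1$-compact, and by (N1) it is collectionwise normal.
\end{proof}

\begin{corollary}\label{alldim}
For every $n\ge2$, there is a smooth, separable, normal, non-metrizable $n$-manifold with a $G_\delta$-diagonal.
\end{corollary}

\begin{proof}
Take $M\times(S^1)^{n-2}$ with $M$ as in Theorem~\ref{main}. It is normal by (N3), it contains a copy of $M$, and $G_\delta$-diagonals are preserved by finite products.
\end{proof}

There is no such example in dimension $1$. The only non-metrizable $1$-manifolds are the open long ray and the long line, and both contain $\omega_1$, which has no $G_\delta$-diagonal.

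\begin{corollary}
The surface $M$ of Theorem~\ref{main} has neither a $G_\delta^*$-diagonal nor a regular $G_\delta$-diagonal, and $M^2$ is not normal.
\end{corollary}

\begin{proof}
A normal manifold with a $G_\delta^*$-diagonal is metrizable, and so is any manifold with a regular $G_\delta$-diagonal \cite[Theorem~2]{G09}. If $M^2$ were normal, its closed $G_\delta$-subset $\Delta$ would be a zero-set, hence a regular $G_\delta$-set.
\end{proof}

We turn to perfect normality.

\begin{theorem}\label{mainCH}
Assume CH. There is a smooth, perfectly normal, hereditarily separable, non-metrizable surface with a $G_\delta$-diagonal.
\end{theorem}

\begin{proof}
Let $M$ be given by Lemma~\ref{ch}. In view of Lemma~\ref{rec}, only hereditary separability and perfect normality remain to be shown. For $\gamma<\omega_1$, the open submanifold $M_\gamma$ is $\sigma$-compact, hence second countable.

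Let $A\subseteq M$, and take $C$ and $\gamma$ from $(\ast\ast)$. Then $A\subseteq\overline C\cup M_\gamma$. So $C$, together with a countable dense subset of $A\cap M_\gamma$, is dense in $A$. Thus $M$ is hereditarily separable.

If $A$ is closed, then $\overline C\subseteq A$, and $(\ast\ast)$ gives
\[
M\setminus A=f^{-1}\big(Y\setminus\overline{f(A)}\big)\cup(M_\gamma\setminus A).
\]
Each of the two sets on the right is a countable union of open sets whose closures in $M$ miss $A$. For the first set this holds because $Y$ is metric and $f$ is continuous. For the second it holds because $M_\gamma\setminus A$ is open and Lindel\"of and $M$ is regular. Hence every open subset of $M$ is an $F_\sigma$-set. Applying the same observation to each term of a sequence of closed sets with empty intersection, we obtain the hypothesis of Lemma~\ref{crit}. So $M$ is also normal.
\end{proof}

\begin{corollary}\label{indep}
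The statement ``every perfectly normal manifold with a $G_\delta$-diagonal is metrizable'' is independent of ZFC.
\end{corollary}

\begin{proof}
It fails under CH by Theorem~\ref{mainCH}. Under $\mathrm{MA}+\neg\mathrm{CH}$, all perfectly normal manifolds are metrizable \cite{R79}.
\end{proof}

A \emph{quasi-development} for a space is a countable collection of families of open sets such that, whenever $U$ is open and $p\in U$, some family $\G$ in the collection satisfies $p\in\st(p,\G)\subseteq U$. Our last example is not needed for the results above. It carries the idea of de Caux's space \cite{dC76} over to bundles over the long ray, of the kind studied by Nyikos in \cite{N92}.

\begin{example}\label{qd}
Assume $\diamondsuit$. There is a normal non-metrizable surface with a quasi-development.
\end{example}

\begin{proof}
Let $\mathbb L$ be the open long ray, with the nonzero countable ordinals regarded as points of it. Let $\Lambda$ be the set of nonzero countable limit ordinals. Let $N$ be the set $\mathbb L\times\R$, with projection $\pi:N\to\mathbb L$. We call $t$ the \emph{height} of the point $(u,t)$.

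As $\diamondsuit$ implies $|N^2|=\aleph_1$, there are functions $h_\delta:\delta\to N^2$ for $\delta\in\Lambda$ such that every $h:\omega_1\to N^2$ extends $h_\delta$ for stationarily many $\delta$. Let $A_\delta$ and $B_\delta$ be the ranges of the two coordinates of $h_\delta$. Call $\delta$ \emph{active} if $\pi(A_\delta)$ and $\pi(B_\delta)$ are cofinal subsets of $(0,\delta)$ and the heights of points of $A_\delta\cup B_\delta$ have an upper bound $m_\delta$. For active $\delta$, choose points $(u^\delta_k,t^\delta_k)$, $k\in\omega$, alternately from $A_\delta$ and $B_\delta$, with $u_k^\delta$ strictly increasing to $\delta$.

We define functions $s_\delta:(0,\delta+\omega)\to\R$, for $\delta\in\Lambda\cup\{0\}$, such that:
\begin{itemize}
\item[1)] $s_\delta\le-1$ on $(0,\delta)$, and $s_\delta=0$ elsewhere;
\item[2)] $s_\delta-s_\gamma$ is continuous on $(0,\gamma+\omega)$ for $\gamma<\delta$;
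\item[3)] if $\delta$ is active, then $s_\delta(u_k^\delta)=t_k^\delta-m_\delta-1$ for all $k$.
\end{itemize}
Let $s_0=0$, and suppose that the functions with index below $\delta\in\Lambda$ are defined. For $u\in(0,\delta)$, let $\gamma(u)\in\Lambda\cup\{0\}$ satisfy $\gamma(u)\le u<\gamma(u)+\omega$. Put $c(u)=t_k^\delta-m_\delta-1$ if $\delta$ is active and $u=u_k^\delta$, and put $c(u)=-1$ otherwise. Choose an open neighborhood $U_u\subseteq(0,\gamma(u)+\omega)$ of $u$ which contains no $u_k^\delta$ different from $u$. Since $(0,\delta)$ is homeomorphic to $\R$, it has a locally finite partition of unity $(\lambda_u)$ with the support of $\lambda_u$ inside $U_u$. Define
\[
s_\delta=\sum_u\lambda_u\cdot\big(s_{\gamma(u)}+c(u)\big)\ \text{ on }(0,\delta),\qquad s_\delta=0\ \text{ on }[\delta,\delta+\omega).
\]
Condition 1) holds because $s_{\gamma(u)}\le0$ and $c(u)\le-1$. Condition 2) holds because each $s_{\gamma(u)}-s_\gamma$ is continuous where it is defined. Condition 3) holds because at $u=u_k^\delta$ only $\lambda_u$ is nonzero, and $s_{\gamma(u)}(u)=0$.

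Give $N_\delta=\pi^{-1}((0,\delta+\omega))$ the topology which makes $(u,t)\mapsto(u,t-s_\delta(u))$ a homeomorphism onto the product $(0,\delta+\omega)\times\R$. By 2), these topologies agree on overlaps. So $N$ becomes an increasing union of open planes, and $\pi$ is continuous. Thus $N$ is a surface which is not Lindel\"of, and hence not metrizable.

Let $A,B\subseteq N$ be closed, with $\pi(A)$ and $\pi(B)$ unbounded. There is an integer $m$ such that for each $\xi<\omega_1$ we can pick $h(\xi)\in A\times B$ whose two points have height at most $m$ and project above $\xi$. For club many $\delta$, all the points picked for $\xi<\delta$ project below $\delta$. Hence there is an active $\delta$ with $A_\delta\subseteq A$ and $B_\delta\subseteq B$. By 3), the points $(u_k^\delta,t_k^\delta)$ converge to $(\delta,m_\delta+1)$, so $A\cap B\ne\emptyset$.

Therefore, given disjoint closed sets $A$ and $B$, we may assume that $\pi(A)\subseteq(0,\gamma)$ for some $\gamma\in\Lambda$. In the plane $N_\gamma$, choose an open set $U$ with $A\subseteq U\subseteq\pi^{-1}((0,\gamma))$ whose closure in $N_\gamma$ misses $B$. This is also its closure in $N$, because $\pi^{-1}((0,\gamma])$ is closed. So $N$ is normal.

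The open set $\pi^{-1}(\mathbb L\setminus\Lambda)$ is a topological sum of planes, so it has a development. It remains to add countably many families which work at the points over $\Lambda$. For $\delta\in\Lambda$, fix a decreasing local base $(J_{\delta,n})_n$ at $\delta$ consisting of open intervals in $(0,\delta+\omega)$. For $q\in\Q$ and $n\ge2$, let $\G_{q,n}=\{G(\delta,q,n):\delta\in\Lambda\}$, where
\[
G(\delta,q,n)=\{(u,t):u\in J_{\delta,n},\ |t-s_\delta(u)-q|<1/n\}.
\]
Let $\gamma\in\Lambda$ and $|t-q|<1/n$. Then $(\gamma,t)\in G(\gamma,q,n)$. If $\delta<\gamma$, then $\gamma\notin J_{\delta,n}$. If $\delta>\gamma$, then $t-s_\delta(\gamma)-q>1-1/n\ge1/n$ by 1). Hence $\st((\gamma,t),\G_{q,n})=G(\gamma,q,n)$. As $q$ and $n$ vary subject to $|t-q|<1/n$, these sets form a local base at $(\gamma,t)$.
\end{proof}

\end{document}
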